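\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}[1]{\mathbb P\left(#1\right)}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks

\title{Sharp sub-Gaussian constants for the median of means\\ under finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At which confidence levels can a mean be estimated from heavy-tailed data as accurately as from normal data? Minsker showed that the median of the averages over all $m$-element subsets of a sample of size $N$ has the optimal sub-Gaussian constant in a certain range of levels, if the distribution has more than $\frac{3+\sqrt5}{2}$ moments and a regular density. We prove that finite variance suffices. We also enlarge the range and show that neither of its new endpoints can be improved; the upper one is exact, including its constant. Slightly more than $N/m$ random subsets give the same guarantees. By combining several values of $m$, we obtain, for any $t_{\max}=o(N)$, one estimator that runs in nearly linear time and has the optimal constant simultaneously at all error probabilities down to $e^{-t_{\max}/2}$, for every distribution with finite variance. One of the tools is a Bernstein inequality for bounded U-statistics whose constants are explicit and do not depend on the order.
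\end{abstract}

\section{Introduction.}

Suppose that $X_1,\ldots,X_N$ are independent observations from a distribution $P$ with mean $\mu$ and variance $\sigma^2\in(0,\infty)$. We look for estimators $\wt\mu$ such that
\begin{equation}\label{eq:sg}
\pr{|\wt\mu-\mu|\ge\sigma\sqrt{\frac tN}}\le 2\exp\left(-\frac{t}{2(1+o(1))}\right)
\end{equation}
as $N\to\infty$, uniformly over as wide a range of $t$ as possible. The constant $2$ in the exponent is optimal already for normal data \cite{Cat}. The median of means (MOM) estimator \cite{NY,JVV,AMS}, which uses disjoint blocks of $m$ observations, has $\pi$ in its place \cite{M24}. This loss can be avoided by using all blocks of size $m$, as proposed in \cite{M19}:
\begin{equation}\label{eq:est}
\wh\mu_N=\operatorname{med}\left(\bar X_J:\ J\subseteq\{1,\ldots,N\},\ |J|=m\right),\qquad \bar X_J=\frac1m\sum_{i\in J}X_i .
\end{equation}
We determine the range in which $\wh\mu_N$ satisfies \eqref{eq:sg}, and use the answer to build an estimator that covers every $t\le t_{\max}$, for any given $t_{\max}=o(N)$. The results are expressed through
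\[
k=\frac Nm,\qquad Z=\frac{X_1-\mu}{\sigma},\qquad g(m)=\E\left[Z^2\min\left(1,\frac{|Z|}{\sqrt m}\right)\right].
\]
By dominated convergence, $g(m)\to0$ as $m\to\infty$ for every fixed $P$ with finite variance.

\subsection{Overview of earlier results.}

The main theorem of Minsker \cite[Theorem 5.1]{M24} assumes that $P$ has a density with polynomially decaying Fourier transform and that $\E|Z|^q<\infty$ for some $q\in(\frac{3+\sqrt5}2,3]$. It states that $\wh\mu_N$ satisfies \eqref{eq:sg} for
\begin{equation}\label{eq:old}
\frac{N}{m^{q-1}}\ll t\ll\frac{N}{\max\left(m^{q/(q-1)},\,m\log^2N\right)}.
\end{equation}
Section 6 of that paper asks whether $2+\eps$ moments are enough, whether the regularity assumptions can be removed, and whether a small family of subsets can replace the full one. In \cite{M23}, Minsker treated $2+\eps$ moments without regularity assumptions, but for a different estimator, whose blocks are unions of $l\to\infty$ cells of a fixed partition. The range there is $kg^2(m)\ll t\ll k/l$, and sharp bounds for randomly sampled blocks are left open. Medians over sampled blocks were analyzed, with larger constants, by Laforgue, Cl\'emen\c con and Bertail \cite{LCB}.

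Several other estimators have the optimal constant when they are tuned to a single value of $t$. Catoni's estimator \cite{Cat} requires a known variance or a bound on the kurtosis, while that of Lee and Valiant \cite{LV} requires only finite variance, for $1\ll t\ll N$. Less is known when one estimator must serve all $t\le t_{\max}$. Devroye, Lerasle, Lugosi and Oliveira \cite{DLLO} reach $t_{\max}=o((N/\kappa)^{2/3})$ if the kurtosis is at most $\kappa$. Oliveira, Orenstein and Rico \cite{OOR} show that with $q>2$ moments, a single trimmed mean has error at most $\sigma(1+\sqrt t)/\sqrt N$ with probability at least $1-4e^{-t/2}$, for $t$ up to order $N^{(q-2)/(3q-4)}$.

\subsection{Summary of the contributions.}

The main result, Theorem \ref{th:main}, shows that under finite variance alone, $\wh\mu_N$ satisfies \eqref{eq:sg} for
\begin{equation}\label{eq:new}
k\,g^2(m)\ll t\le(\log4)\,k\log\frac1{g(m)} .
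\end{equation}
The ranges in \cite{M23,M24} end at $t=o(k)$, whereas this one extends beyond every fixed multiple of $k$. The theorem also covers randomly sampled subsets, so it answers all three questions above. Theorem \ref{th:lower} gives a fixed distribution for which \eqref{eq:sg} fails at every constant multiple of $kg^2(m)$, and for which $\log4$ cannot be increased.

Theorem \ref{th:all} gives a single estimator that satisfies \eqref{eq:sg} for all $0<t\le t_{\max}$, for any prescribed $t_{\max}=o(N)$, again under finite variance. No estimator can do this for $t_{\max}$ proportional to $N$. In both theorems the $o(1)$ term depends on the tails of $P$, unlike in the single-level bound of \cite{LV}. Such dependence is unavoidable for estimators that serve a wide range of levels \cite[Theorem 3.2]{DLLO}.

For $t\ll k$, the proof rests on a new inequality for U-statistics (Theorem \ref{th:U}). For larger $t$, we condition on the data and use the normal approximation for sampling without replacement.

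\subsection{Notation.}

We write $[N]=\{1,\ldots,N\}$, and $a_N\ll b_N$ means $a_N/b_N\to0$. Limits are taken as $N\to\infty$. All parameters, including $P$, may depend on $N$ unless they are called fixed. The letter $G$ denotes a standard normal variable, $\bar\Phi(x)=\pr{G\ge x}$, and $\phi_0=(2\pi)^{-1/2}$. Set
\[
Y_i=\frac{X_i-\mu}{\sigma\sqrt m},\qquad T_J=\sum_{i\in J}Y_i,\qquad \gamma_r(m)=m\,\E\min(1,|Y_1|^r).
\]
Since $g(m)=m\,\E\min(Y_1^2,|Y_1|^3)$, we have $\gamma_r(m)\le g(m)$ for $r\ge3$. For real $1\le m'\le m$,
\begin{equation}\label{eq:g}
\frac{3}{8\sqrt m}\le g(m)\le g(m')\le\sqrt{m/m'}\,g(m),
\end{equation}
where the first inequality follows from $\E[Z^2;|Z|\ge\frac12]\ge\frac34$. In particular, $g(m)\to0$ forces $m\to\infty$.

For a positive integer $M$, let $\mathcal B_{m,M}$ be a list of $M$ independent, uniformly distributed $m$-element subsets of $[N]$, drawn independently of the data. Let $\mathcal B_{m,\infty}$ be the list of all $m$-element subsets, and put $1/\infty=0$. Define
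\[
\wh\mu_{m,M}=\operatorname{med}\left(\bar X_J:\ J\in\mathcal B_{m,M}\right),
\]
so that $\wh\mu_{m,\infty}=\wh\mu_N$. Any choice of the median is allowed. Finally, $F_M(x)$ is the proportion of $J\in\mathcal B_{m,M}$ with $T_J\ge x$. Then
\begin{equation}\label{eq:med}
\wh\mu_{m,M}-\mu\ge\sigma x/\sqrt m\quad\Longrightarrow\quad F_M(x)\ge1/2,
\end{equation}
and the threshold in \eqref{eq:sg} corresponds to $x=\sqrt{t/k}$. Each bound for an upper tail below also applies to the lower tail, by replacing $X_i$ with $-X_i$.

\section{A Bernstein inequality for U-statistics of arbitrary order.}

In this section the i.i.d.\ variables $X_i$ may take values in any Polish space. Let $h$ be a measurable symmetric function of $m\le N$ variables with values in $[0,1]$. Put
\[
h_l(x_1,\ldots,x_l)=\E h(x_1,\ldots,x_l,X_{l+1},\ldots,X_m),\qquad h^{(1)}=h_1-\E h,\qquad\zeta=\var\big(h^{(1)}(X_1)\big).
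\]
Let $U_M$ be the average of $h(X_i,\,i\in J)$ over $J\in\mathcal B_{m,M}$. The complete U-statistic $U_\infty$ splits into its mean, its H\'ajek projection and a remainder:
\[
U_\infty=\E h+S+R,\qquad S=\frac1k\sum_{i=1}^Nh^{(1)}(X_i),\qquad\var(S)=\frac{m\zeta}k .
\]

Hoeffding's inequalities \cite{Hoe} involve $\var(h)$ instead of the smaller quantity $m\zeta$. Arcones \cite{Arc} obtained the right variance, with constants that grow rapidly in $m$. The bounds of Maurer \cite{Mau}, and of Minsker and Yao \cite{MY} for U-processes, are useful for $m$ up to order $N^{1/3}$ and $N^{1/2}$ respectively. Corollary 4.1 in \cite{M24} allows larger $m$ under smoothness and moment conditions. The closest result is due to Ritzwoller and Syrgkanis \cite{RS}, who treat the larger class of sub-exponential kernels. Their theorem gives $|R|\le Cs^2/k$ with probability at least $1-Ce^{-s}$ for $\log N\le s\le ck$, and they show that the order $s/k$ cannot be beaten. For bounded kernels we attain the order $s/k$ for all $s\ge1$.

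\begin{theorem}\label{th:U}
Let $n=\lfloor N/m\rfloor$. Then $\E\exp(\pm nR/3)\le\sqrt2$.
\end{theorem}

The proof is in section \ref{proof:U}. It starts from the decoupling step of \cite{RS}. It then treats $R$ as a single martingale, without estimating the terms of the Hoeffding decomposition separately.

\begin{corollary}\label{cor:U}
For $1\le M\le\infty$, let
\[
\Delta(s)=\sqrt{\frac{2sm\zeta}{k}}+\frac{5s}{n}+\sqrt{\frac{s}{2M}} .
\]
Then $\pr{U_M-\E h\ge\Delta(s)}\le e^{-s}$ for $s\ge\log2$, and $\pr{|U_M-\E h|\ge\Delta(s)}\le2e^{-s}$ for all $s>0$.
\end{corollary}

\begin{proof}
Let $s\ge\log2$ and $Q(\xi)=\inf_{a>0}a(s+\log\E e^{\xi/a})$. By Markov's inequality, $\pr{\xi\ge y}\le e^{-s}$ for $y>Q(\xi)$. As is well known, $Q$ is subadditive, because H\"older's inequality gives
\[
(a+a')\log\E e^{(\xi+\xi')/(a+a')}\le a\log\E e^{\xi/a}+a'\log\E e^{\xi'/a'}.
\]
The summands of $S$ are bounded by $1/n$, so Fact \ref{f:sums}(a) yields $Q(S)\le\sqrt{2sm\zeta/k}+s/(3n)$. Theorem \ref{th:U} yields $Q(R)\le\frac3n(s+\frac12\log2)\le 9s/(2n)$. Fact \ref{f:sums}(b), applied conditionally on the data, yields $Q(U_M-U_\infty)\le\sqrt{s/(2M)}$. The sum of these bounds is less than $\Delta(s)$, which proves the first claim. The second follows by also considering $1-h$; it is trivial for $s<\log2$.
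\end{proof}

\section{Consequences for the median of means estimator.}

We begin with a finite-sample bound, which is sharp when $kg^2(m)\ll t\ll k\ll M$.

\begin{theorem}\label{th:explicit}
Let $1\le m\le N$, $1\le M\le\infty$ and $t>0$. If
\[
x:=\sqrt{\frac tk}+30\left(\frac tk+g(m)\right)+2\sqrt{\frac tM}\le\frac12,
\]
then $\pr{|\wh\mu_{m,M}-\mu|\ge\sigma x/\sqrt m}\le2e^{-t/2}$.
\end{theorem}

\begin{proof}
We may assume that $t\ge2\log2$. Write $g=g(m)$, $w=\sqrt{t/k}$ and $d=x-w$. The statistic $F_M(x)$ equals $U_M$ for the kernel $h=I\{T_{[m]}\ge x\}$. The following lemma, proved in section \ref{proof:var}, bounds its H\'ajek variance without a local limit theorem.

\begin{lemma}\label{lem:var}
If $g(m)\le1/8$, then for every $x\in\mathbb R$ the kernel $I\{T_{[m]}\ge x\}$ satisfies $\sqrt{m\zeta}\le\phi_0+9\sqrt{g(m)}$.
\end{lemma}

The lemma applies since $g\le1/60$. Using $n\ge k/2$ and $2w\sqrt g\le w^2+g$, we get
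\[
\Delta(t/2)+6g\le\phi_0w+9.5\,w^2+10.5\,g+\tfrac12\sqrt{t/M}\le\phi_0(w+0.88\,d).
\]
Moreover, $x^3/6\le x^2/12\le(w^2+d^2)/6\le(d/30+d/2)/6\le0.09\,d$. Fact \ref{f:feller} now gives
\[
\tfrac12-\E h\ge\phi_0(x-x^3/6)-6g\ge\phi_0(w+0.91\,d)-6g\ge\Delta(t/2).
\]
By Corollary \ref{cor:U}, $\pr{F_M(x)\ge1/2}\le e^{-t/2}$. The claim follows from \eqref{eq:med} and its counterpart for the lower tail.
\end{proof}

The main result follows. The case $M=\infty$ is the estimator \eqref{eq:est}.

\begin{theorem}\label{th:main}
Assume that $k\to\infty$ and $g(m)\to0$, and fix $r\ge3$. Let
\[
l_N\gg k\,g^2(m),\qquad u_N\le(1+o(1))(\log4)\,k\log\frac1{\gamma_r(m)},\qquad M\gg k+u_N .
\]
Then
\[
\pr{\left|\sqrt N(\wh\mu_{m,M}-\mu)\right|\ge\sigma\sqrt t}\le2\exp\left(-\frac t{2(1+o(1))}\right),
\]
where $o(1)\to0$ uniformly over $t\in[l_N,u_N]$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
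\item For a fixed $P$ with finite variance, the first two assumptions just say that $m\to\infty$ and $N/m\to\infty$. Lattice and singular distributions are allowed. Since $\gamma_r\le g$, the range \eqref{eq:new} is covered.
\item Suppose that $\E|Z|^q=O(1)$ for a fixed $q>2$. For $r=\max(q,3)$ we have $\gamma_r(m)\le m^{1-q/2}\E|Z|^q$, so the theorem covers
\[
\frac{N}{m^{\min(q,3)-1}}\ll t\le(q-2)(\log2)\,\frac{N\log m}{m}.
\]
The upper endpoint exceeds that of \eqref{eq:old} by a factor of order at least $m^{1/(q-1)}\log m$.
\item Computing $\wh\mu_{m,M}$ takes $O(Mm)$ operations. When $u_N=O(k)$, this need only exceed $N$ by a factor that grows arbitrarily slowly.
\end{enumerate}
\end{remark}

\begin{proof}
Let $p_N(t)$ be the probability to be bounded. It suffices to show that $\liminf\frac2t\log(2/p_N(t))\ge1$ along every sequence $t=t_N\in[l_N,u_N]$. Passing to a subsequence, we may assume that $x=\sqrt{t/k}$ tends to some $x_*\in[0,\infty]$. Fix $\eps\in(0,1)$.

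Suppose that $x_*=0$. Then $t/k$, $g(m)$ and $\sqrt{t/M}$ are all $o(x)$. Theorem \ref{th:explicit}, applied with $(1-\eps)t$ in place of $t$, gives $p_N(t)\le2e^{-(1-\eps)t/2}$ for large $N$.

If $x_*>0$, the remainder $R$ is no longer negligible. We use the following estimate instead, which is proved in section \ref{proof:large}. Its first term accounts for a shift in the bulk of the sample, and its second for the presence of $ak$ large observations.

\begin{lemma}\label{lem:large}
Assume that $k\to\infty$ and $g(m)\to0$. Fix $r\ge3$ and put $\Lambda=\log(1/\gamma_r(m))$, so that $\Lambda\to\infty$. Let $t=kx^2$, where $\liminf x>0$ and $x^2=O(\Lambda)$, and let $M\gg t$. If $\eps,a,\beta\in(0,1)$ are fixed and
\[
1-e^{-a}+\limsup\bar\Phi(\eps x/2)<\beta,
\]
then
\[
\pr{F_M(x)\ge\beta}\le e^{-(1-\eps)^2(1-o(1))t/2}+e^{-(1-o(1))ak\Lambda}.
\]
\end{lemma}

Take $\beta=1/2$. If $0<x_*<\infty$, then $\bar\Phi(\eps x_*/2)<1/2$, so a small enough $a>0$ is admissible, and $ak\Lambda\gg t$. If $x_*=\infty$, then $a=(1-\eps)\log2$ is admissible, and the bound on $u_N$ gives $ak\Lambda\ge(1-\eps-o(1))t/2$. In both cases $t\to\infty$, and \eqref{eq:med} yields
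\[
p_N(t)\le4e^{-(1-\eps)^2(1-o(1))t/2}.
\]
Since $\eps$ was arbitrary, the proof is complete.
\end{proof}

\section{Optimality of the range.}

For fixed $\alpha>2$, let $P_\alpha$ be the law of $G+\sum_{j=1}^{\Pi}\xi_j$. Here all variables are independent, $\Pi$ is Poisson with mean $1$, and $\pr{\xi_j>y}=y^{-\alpha}$ for $y\ge1$. For such $y$,
\[
\pr{\Pi\ge1}y^{-\alpha}\le\mathbb P\Big(\sum_{j\le\Pi}\xi_j>y\Big)\le y^{-\alpha}\,\E\Pi^{1+\alpha}.
\]
Hence $\pr{Z>y}\asymp\pr{|Z|>y}\asymp y^{-\alpha}$ for $y\ge1$. Integrating the tail, we find that $\gamma_r(m)\asymp m^{1-\alpha/2}$ if $r>\alpha$, and $g(m)\asymp m^{1-\alpha/2}$ if $\alpha<3$. For $r>\alpha$, the upper endpoint in Theorem \ref{th:main} is therefore $(1+o(1))t^*$, where
\[
t^*=(\alpha-2)(\log2)\,k\log m .
\]
When $\alpha<3$, the same is true of the upper endpoint in \eqref{eq:new}.

\begin{theorem}\label{th:lower}
Let $P=P_\alpha$ and $m,k\to\infty$, and put $p_N(t)=\mathbb P\big(|\sqrt N(\wh\mu_N-\mu)|\ge\sigma\sqrt t\big)$.
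\begin{enumerate}
\item[(a)] If $t=At^*$ for a fixed $A>1$, then $p_N(t)\ge\exp(-(1+o(1))t/(2A))$.
\item[(b)] Let $\alpha<3$ and $kg^2(m)\to\infty$. If $t=Akg^2(m)$ for a fixed $A>0$, then there is $\delta>0$ such that $p_N(t)\ge\exp(-(1-\delta)t/2)$ for large $N$.
\end{enumerate}
In both cases \eqref{eq:sg} fails for $\wh\mu_N$.
\end{theorem}

\begin{proof}
Let $x=\sqrt{t/k}$.

(a) The idea is that slightly more than $k\log2$ large observations affect most of the subsets. Fix $a>\log2$, and set $K=\lceil ak\rceil$, $O=\{i:Y_i>2x\}$ and $p=\pr{Y_1>2x}$. As $x\asymp\sqrt{\log m}$, we have $mp=m^{1-\alpha/2+o(1)}$. Therefore
\[
\pr{|O|=K}\ge(Np/K)^K(1-p)^N=\exp\big(-(1+o(1))\,a(\alpha/2-1)\,k\log m\big).
\]
Condition on $O$, with $|O|=K$. The remaining $Y_i$ are i.i.d. For large $N$ their second moment is at most $2/m$, and the absolute value of their mean is $\E[Y_1;Y_1>2x]/(1-p)\le1/m$. Thus $\E[T_{J\setminus O}^2\mid O]\le3$ whenever $|J|=m$. By two applications of Markov's inequality, with conditional probability at least $1/2$, the proportion of sets $J$ with $T_{J\setminus O}\le-x$ is at most $6/x^2$.

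The proportion of sets disjoint from $O$ is at most $(1-K/N)^m\le e^{-a}$. Every set of neither kind has $T_J>x$. Since $e^{-a}+6/x^2<1/2$ for large $N$, we get $p_N(t)\ge\frac12\pr{|O|=K}$. It remains to let $a\downarrow\log2$.

(b) Put $e_m=m^{1-\alpha/2}$, so that $x=\sqrt A\,g(m)\asymp e_m$. Let $T=T_{[m]}$ and $h=I\{T\le-x\}$. We first compute $\E h$. For $u>0$, the characteristic function of $T$ equals $\rho_m(u)e^{-i\beta_m(u)}$, where $0<\rho_m(u)\le e^{-u^2/(2\sigma^2)}$ and, with $w=u/(\sigma\sqrt m)$,
\[
\beta_m(u)=m\,\E[w\xi_1-\sin(w\xi_1)]=e_m\,\alpha\Big(\frac u\sigma\Big)^\alpha\int_w^\infty\frac{y-\sin y}{y^{1+\alpha}}\,dy .
\]
Because $2<\alpha<3$, the nonnegative ratio $\beta_m(u)/e_m$ increases to $c\,u^\alpha$ for some $c\in(0,\infty)$. Also $\rho_m(u)\to e^{-u^2/2}$ by the central limit theorem. The Gil-Pelaez inversion formula and dominated convergence give
\[
\E h=\frac12+\frac1\pi\int_0^\infty\rho_m(u)\frac{\sin(\beta_m(u)-ux)}u\,du=\frac12-\phi_0x+(c'+o(1))e_m
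\]
with $c'>0$. So there is a fixed $\delta\in(0,1/3)$ with $\frac12-\E h\le(1-3\delta)\phi_0x$ for large $N$. It follows that
\[
p_N(t)\ge\pr{U_\infty>1/2}\ge\pr{S>(1-2\delta)\phi_0x}-\pr{R<-\delta\phi_0x}.
\]
By Theorem \ref{th:U}, the last probability is at most $\sqrt2e^{-n\delta\phi_0x/3}$. This is $o(e^{-t})$, since $nx\gg t\to\infty$.

Next, $|\E[hT]|=m|\E[h^{(1)}(X_1)Y_1]|\le\sqrt{m\zeta}$. The left-hand side tends to $\phi_0$ by the central limit theorem and uniform integrability. Together with Lemma \ref{lem:var}, applied to $-X_i$, this shows that $m\zeta\to\phi_0^2$. Fact \ref{f:kolm} applies to $S$ with $b=1/k$ and $z=(1-2\delta+o(1))\sqrt t$, because $t\ll k$. It gives
\[
\pr{S>(1-2\delta)\phi_0x}\ge\exp\big(-(1-2\delta)^2(1+o(1))t/2\big),
\]
and the claim follows.
\end{proof}

\section{One estimator for all confidence levels.}

By Theorem \ref{th:lower}, a single block size covers only a window of levels. We now join these windows. Combining estimators across scales goes back to Lepski \cite{Lep}, and confidence intervals for the mean were combined across levels in \cite{DLLO}. Here the constant is preserved because Theorem \ref{th:main} is sharp on both sides of $t=k$.

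Let $1\le t_{\max}\le N/2$, and let $\omega$ be a positive integer or $\infty$. Put $\ell=\lceil\log_2t_{\max}\rceil$. For $1\le j\le\ell$, set
\[
m_j=\lceil N/2^j\rceil,\qquad M_j=\omega2^j,\qquad\wh\mu^{(j)}=\wh\mu_{m_j,M_j}.
\]
Let $I_j$ be the interquartile interval of the averages $\bar X_J$, $J\in\mathcal B_{m_j,M_j}$. That is, $z\in I_j$ if at least a quarter of them are $\ge z$ and at least a quarter are $\le z$. Define
\[
\theta_0=\bar X_{[N]},\qquad\theta_j=\text{the point of $I_j$ nearest to }\theta_{j-1},\qquad\wt\mu_N=\theta_\ell .
\]
This estimator is affine equivariant and uses no information about $P$. For finite $\omega$ it takes $O(\omega N\log N)$ operations.

\begin{theorem}\label{th:all}
Assume that $g(N/t_{\max})\to0$ and $\omega\to\infty$. Then $\sqrt N(\wt\mu_N-\bar X_{[N]})/\sigma\to0$ in probability, and $\wt\mu_N$ satisfies \eqref{eq:sg} uniformly over $0<t\le t_{\max}$.
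\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item For a fixed $P$ with finite variance, any $t_{\max}=o(N)$ is allowed. If $P$ varies and $\E Z^4\le\kappa$, then $g(m)\le\sqrt{\kappa/m}$. So $t_{\max}=o(N/\kappa)$ is allowed, compared with $o((N/\kappa)^{2/3})$ in \cite{DLLO}.
\item A standard two-point argument rules out $t=cN$ for fixed $c>0$. Consider the two laws on $\{-1,1\}$ with means $\pm\sqrt{c/(1+c)}$. Every real number is at distance at least $\sigma\sqrt c$ from one of these means. For even $N$, each sample with zero sum has probability $2^{-N}(1+c)^{-N/2}$ under both laws. Hence any estimator has error probability at least $(1+c)^{-N/2}/(2N+2)$ under one of them. As $\log(1+c)<c$, this is incompatible with \eqref{eq:sg}.
\end{enumerate}
\end{remark}

\begin{proof}
We may take $\mu=0$ and $\sigma=1$. Note that $k_j=N/m_j\in[2^{j-1},2^j]$, and that $\max_jg(m_j)\le\sqrt2\,g(N/t_{\max})\to0$ by \eqref{eq:g}. We use two properties of the recursion. First, since $\wh\mu^{(j)}\in I_j$,
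\begin{equation}\label{eq:between}
\theta_j\text{ lies between }\theta_{j-1}\text{ and }\wh\mu^{(j)}.
\end{equation}
Second, for large $N$ and all $j\le\ell$ with $2^j\ge400$,
\begin{equation}\label{eq:freeze}
\pr{\sqrt N|\theta_j|\le2^{j/2}/4\ \text{ and }\ \wt\mu_N\ne\theta_j}\le8e^{-2^j/400}.
\end{equation}
To prove this, consider a level $i>j$. By Fact \ref{f:feller}, both kernels $I\{\pm T_{[m_i]}\ge1/4\}$ have mean at least $\bar\Phi(1/4)-6g(m_i)\ge3/8$. Since $m_i\zeta\le\var(h)\le1/4$ and $M_i\ge k_i$, we have $\Delta(k_i/400)\le2/\sqrt{800}+1/40<1/8$. By Corollary \ref{cor:U}, the interval $I_i$ contains both points $\pm1/(4\sqrt{m_i})$, except with probability $4e^{-k_i/400}$. As $1/\sqrt{m_i}\ge2^{j/2}/\sqrt N$, summing over $i>j$ proves \eqref{eq:freeze}.

\emph{Equivalence to the sample mean.} Fix a level $j$, and define the $Y_i$ with $m=m_j$. For $b\in(0,1)$ we have $\pr{\max_i|Y_i|>b}\le k_jg(m_j)/b^3\to0$. Also, $k_j^{-1}\sum_iY_i^2$ has mean $1$. Fix $u,\delta>0$ and apply Lemma \ref{lem:sampling} of section \ref{sec:tools} with $B=\delta^{-1/2}$. It gives $\eta>0$ such that
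\[
\pr{F_\infty(\sqrt{m_j}\,\theta_0+u)\le1/2-\eta}\ge1-\delta-o(1).
\]
On this event, Fact \ref{f:sums}(b) and \eqref{eq:med} show that $\wh\mu^{(j)}<\theta_0+u/\sqrt{m_j}$, except with conditional probability $e^{-2M_j\eta^2}\to0$. The lower tail is the same, so $\sqrt N(\wh\mu^{(j)}-\theta_0)\to0$ in probability.

By \eqref{eq:between}, $\sqrt N(\theta_{\min(j,\ell)}-\theta_0)\to0$ in probability for each fixed $j$. Since $\sqrt N\theta_0$ has variance $1$, \eqref{eq:freeze} shows that $\limsup_N\mathbb P(\wt\mu_N\ne\theta_{\min(j,\ell)})\to0$ as $j\to\infty$. This proves the first claim.

For the second claim, by passing to subsequences, it suffices to treat bounded $t$ and $t\to\infty$.

\emph{Bounded $t$.} As $g(N)\to0$, the first claim and Fact \ref{f:feller} show that $\sqrt N\wt\mu_N$ is asymptotically standard normal. For large $N$,
\[
\mathbb P\big(\sqrt N|\wt\mu_N|\ge\sqrt t\big)\le2\bar\Phi(\sqrt t)+o(1)\le e^{-t/2}+o(1)\le2e^{-t/2}.
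\]

\emph{The case $t\to\infty$.} Fix $\eps\in(0,1)$ and let
\[
j_-=\lfloor\log_2(\eps^2t/16)\rfloor,\qquad j_+=\min\big(\ell,\lceil\log_2(400t)\rceil\big).
\]
Then $j_-\to\infty$, the difference $j_+-j_-\ge0$ is bounded, and $k_j\asymp t\ll M_j$ for $j_-\le j\le j_+$. At level $j_-$ we have $x=\sqrt{t/k_{j_-}}\ge4/\eps$. Since $1/8+\bar\Phi(2)<1/4$, Lemma \ref{lem:large} applies with $a=1/8$ and $\beta=1/4$. It shows that $I_{j_-}$, and therefore $\theta_{j_-}$, lies in the interval $(-\sqrt{t/N},\sqrt{t/N})$, except with probability $e^{-(1-\eps)^2(1-o(1))t/2}$.

By Theorem \ref{th:main}, all the $\wh\mu^{(j)}$ with $j_-<j\le j_+$ lie in the same interval, except with probability $e^{-(1-o(1))t/2}$. Outside these two exceptional events, \eqref{eq:between} gives $\sqrt N|\theta_{j_+}|<\sqrt t$. Either $j_+=\ell$, or \eqref{eq:freeze} gives $\wt\mu_N=\theta_{j_+}$ outside a further event of probability $8e^{-t}$. Since $\eps$ was arbitrary, the theorem follows.
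\end{proof}

\section{Open questions.}

\begin{itemize}
\item[(i)] The endpoints in Theorem \ref{th:main} are attained by distributions with power tails. Symmetric or light-tailed distributions may admit a larger range. What is the exact range for a given $P$?
\item[(ii)] Does Theorem \ref{th:U} extend to suprema over classes of kernels for all $m\le N$? This could remove the restriction on $m$ in \cite{MY}. It might also help with the multivariate question in \cite{M24}, which we have not addressed.
\end{itemize}

\section{Remaining proofs.}

\subsection{Technical tools.}\label{sec:tools}

\begin{fact}[see {\cite[Chapter 2]{BLM}}]\label{f:sums}
Let $W$ be a sum of $n$ independent random variables, and let $y>0$.
\begin{enumerate}
\item[(a)] If the summands are centered and bounded in absolute value by $b$, and $\var(W)\le v$, then $\log\E e^{\lambda W}\le\frac{\lambda^2v}{2(1-\lambda b/3)}$ for $0<\lambda<3/b$, and $\pr{W\ge y}\le\exp\big(-\frac{y^2}{2(v+by/3)}\big)$.
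\item[(b)] If the summands lie in $[0,1]$, then $\log\E e^{\lambda(W-\E W)}\le n\lambda^2/8$ for all $\lambda$, and $\pr{W-\E W\ge ny}\le e^{-2ny^2}$.
\item[(c)] If the summands lie in $[0,1]$, then $\pr{W\ge y}\le(e\,\E W/y)^y$.
\end{enumerate}
\end{fact}

\begin{fact}[Feller \cite{Fel}]\label{f:feller}
For all $m\ge1$ and $x\in\mathbb R$, $\left|\pr{T_{[m]}\ge x}-\bar\Phi(x)\right|\le6g(m)$.
\end{fact}

\begin{fact}[Kolmogorov; see {\cite[Lemma 8.1]{LT}}]\label{f:kolm}
Let $W$ be a sum of independent centered variables bounded in absolute value by $b$, with $\var(W)=v$. If $z\to\infty$ and $zb/\sqrt v\to0$, then $\pr{W>z\sqrt v}\ge e^{-(1+o(1))z^2/2}$.
\end{fact}

\begin{fact}[Bolthausen \cite{Bol}]\label{f:bolt}
Let $(a_{ij})$ be an $N\times N$ matrix with zero row and column sums and $\sum_{i,j}a_{ij}^2=N-1$. Let $\pi$ be a uniform random permutation of $[N]$. Then, with an absolute constant $C_0$,
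\[
\sup_z\Big|\mathbb P\Big(\sum_ia_{i\pi(i)}\ge z\Big)-\bar\Phi(z)\Big|\le\frac{C_0}N\sum_{i,j}|a_{ij}|^3 .
\]
\end{fact}

We use the last fact in a form that needs no lower bound on the variance.

\begin{lemma}\label{lem:sampling}
Let $b,B,u>0$, and let $y_1,\ldots,y_N$ be real numbers with $|y_i|\le b$ and $k^{-1}\sum_iy_i^2\le B^2$. If $J$ is a uniform $m$-element subset of $[N]$, then
\[
\mathbb P\Big(\sum_{i\in J}y_i\ge\frac1k\sum_{i=1}^Ny_i+u\Big)\le\bar\Phi(u/B)+2C_0\sqrt b+\frac b{u^2}.
\]
\end{lemma}

\begin{proof}
Let $\bar y$ be the average of the $y_i$. The sum over $J$ has mean $k^{-1}\sum_iy_i$ and variance
\[
v^2=\frac{m(N-m)}{N(N-1)}\sum_i(y_i-\bar y)^2\le B^2 .
\]
If $v^2\le b$, use Chebyshev's inequality. Otherwise apply Fact \ref{f:bolt} to $a_{ij}=(y_i-\bar y)(I\{j\le m\}-m/N)/v$, and note that $|a_{ij}|\le2b/v\le2\sqrt b$.
\end{proof}

\subsection{Proof of Theorem \ref{th:U}.}\label{proof:U}

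\emph{Step 1: decoupling.} This step is taken from \cite{RS}. Let $(X_{l,i})_{l\le m,\,i\le n}$ be an array of independent copies of $X_1$. For a function $f$ of $m$ variables, possibly vector-valued, set
\[
D(f)=n^{-m}\sum_{i_1,\ldots,i_m=1}^nf(X_{1,i_1},\ldots,X_{m,i_m}).
\]
The remainder $R$ is the U-statistic with kernel $f(x)=h(x)-\E h-\sum_lh^{(1)}(x_l)$. If we fill the array by $X_{l,i}=X_{\pi((l-1)n+i)}$ and average $D(f)$ over all permutations $\pi$ of $[N]$, we obtain $R$. By Jensen's inequality, it suffices to prove that $\E e^{\pm nD(f)/3}\le\sqrt2$.

\emph{Step 2: a martingale over the rows.} For $1\le l\le m$, define $\eta_l(x)\in L_2(P)$ by
\[
\eta_l(x)(y)=h_l(x_1,\ldots,x_{l-1},y)-h_{l-1}(x_1,\ldots,x_{l-1}).
\]
Regard $\eta=(\eta_1,\ldots,\eta_m)$ as a kernel with values in the Hilbert space $L_2(P)^m$. The symmetry of $h$ gives $\E\eta_l(X_1,\ldots,X_m)=h^{(1)}$ for every $l$. Let $(B_1,\ldots,B_m)=D(\eta-\E\eta)$. Telescoping shows that $f(x)=\sum_l(\eta_l(x)-h^{(1)})(x_l)$, and hence
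\[
nD(f)=\sum_{l=1}^m\sum_{i=1}^nB_l(X_{l,i}).
\]
The function $B_l$ depends only on the first $l-1$ rows of the array, has $P$-mean zero, and satisfies $|B_l|\le2$.

Let $\lambda=\pm2/3$. For a centered variable $\xi$ with $|\xi|\le2$, the power series of the exponential gives
\[
\E e^{\lambda\xi}\le1+\tfrac14\big(e^{4/3}-\tfrac73\big)\E\xi^2\le\exp\big(\tfrac38\E\xi^2\big).
\]
Put $W=n\sum_l\|B_l\|_{L_2(P)}^2=n\|D(\eta-\E\eta)\|^2$. Integrating out the rows from last to first, we get $\E\exp(\lambda nD(f)-\frac38W)\le1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\E e^{\pm nD(f)/3}\le\big(\E e^{3W/8}\big)^{1/2}.
\end{equation}

\emph{Step 3: moments of $\|\eta\|$.} Let $\mathcal F_l=\sigma(X_1,\ldots,X_l)$ and $v_l=\|\eta_l(X_1,\ldots,X_m)\|_{L_2(P)}^2$. Then $v_l$ is $\mathcal F_{l-1}$-measurable, and it is the conditional variance of the $l$-th increment of the martingale $\E[h\mid\mathcal F_l]$. Therefore
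\[
\E\Big[\sum_{l'\ge l}v_{l'}\,\Big|\,\mathcal F_{l-1}\Big]=\var(h\mid\mathcal F_{l-1})\le\frac14 .
\]
We follow the proof of the classical energy inequality \cite{Gar}. For an integer $p\ge1$,
\[
\|\eta\|^{2p}=\Big(\sum_lv_l\Big)^p\le p!\sum_{l_1\le\cdots\le l_p}v_{l_1}\cdots v_{l_p}.
\]
Take expectations, sum over $l_p$ conditionally on $\mathcal F_{l_{p-1}-1}$, and repeat. Each summation contributes a factor of at most $1/4$, so
\begin{equation}\label{eq:energy}
\E(2\|\eta\|)^{2p}\le p!\le(2p-1)!!=\E G^{2p}.
\end{equation}

\emph{Step 4: moments of $W$.} Read the column indices modulo $n$. Then $D(\eta)$ is the average, over all shifts $(a_1,\ldots,a_m)$, of
\[
\frac1n\sum_{i=1}^n\eta(X_{1,i+a_1},\ldots,X_{m,i+a_m}).
\]
For each shift, the $n$ summands are i.i.d. Let $\eta^1,\ldots,\eta^n$ be independent copies of $\eta(X_1,\ldots,X_m)$. Let $\eps_i$ be independent random signs and $G_i$ independent copies of $G$. Then
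\begin{align*}
n^p\,\E W^p&\le\E\Big\|\sum_i(\eta^i-\E\eta)\Big\|^{2p}\le\E\Big\|2\sum_i\eps_i\eta^i\Big\|^{2p}\\
&\le\E\Big(2\sum_i\eps_i\|\eta^i\|\Big)^{2p}\le\E\Big(\sum_iG_i\Big)^{2p}=n^p\,\E G^{2p}.
\end{align*}
The first inequality is Jensen's, and the second is symmetrization. For the third, expand $(\sum_{i,j}\eps_i\eps_j\langle\eta^i,\eta^j\rangle)^p$. Each product of signs has mean $0$ or $1$, and $|\langle\eta^i,\eta^j\rangle|\le\|\eta^i\|\|\eta^j\|$. For the fourth, expand the power and apply \eqref{eq:energy} to each factor.

Summing the exponential series gives $\E e^{3W/8}\le\E e^{3G^2/8}=2$. With \eqref{eq:cs}, this proves the theorem.\qed

\subsection{Proof of Lemma \ref{lem:var}.}\label{proof:var}

Write $g=g(m)$ and $l=\lceil gm\rceil$. By \eqref{eq:g}, $gm\ge9/(64g)\ge1$, so $g\le l/m\le2g\le1/4$. The orthogonal projection of $h_l(X_1,\ldots,X_l)-\E h$ onto sums of functions of one variable is $\sum_{i\le l}h^{(1)}(X_i)$. Hence $l\zeta\le\var(h_l)$.

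Fact \ref{f:feller}, applied to the other $m-l$ observations, and \eqref{eq:g} give
\[
\left|h_l(X_1,\ldots,X_l)-\bar\Phi\left(\sqrt{\frac m{m-l}}\,(x-T_{[l]})\right)\right|\le6g(m-l)\le6\sqrt2\,g .
\]
The function $\bar\Phi$ is $\phi_0$-Lipschitz and $\var(T_{[l]})=l/m$. Thus $\sqrt{\var(h_l)}\le\phi_0\sqrt{l/(m-l)}+6\sqrt2\,g$. Multiplying by $\sqrt{m/l}$, we conclude that
\[
\sqrt{m\zeta}\le\frac{\phi_0}{\sqrt{1-2g}}+6\sqrt{2g}\le\phi_0(1+2g)+6\sqrt{2g}\le\phi_0+9\sqrt g ,
\]
as required.\qed

\subsection{Proof of Lemma \ref{lem:large}.}\label{proof:large}

Let $b=1/\Lambda$, so that $b\to0$ and $bx\to0$. Put $Y_i'=Y_iI\{|Y_i|\le b\}$ and $p=m\,\pr{|Y_1|>b}$. For large $N$, Markov's inequality gives
\[
p\le\gamma_r(m)\,b^{-r}=e^{-(1-o(1))\Lambda}.
\]
By the Cauchy--Schwarz inequality, $m|\E Y_1'|=m|\E[Y_1;|Y_1|>b]|\le\sqrt p\to0$. Consider the three statistics
\[
A=\frac1k\sum_{i=1}^NY_i',\qquad V=\frac1k\sum_{i=1}^N(Y_i')^2,\qquad K=\#\{i:|Y_i|>b\}.
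\]
The sum $\sum_iY_i'$ has variance at most $k$. With $y=(1-\eps)x-\sqrt p$, Fact \ref{f:sums}(a) yields
\[
\pr{A\ge(1-\eps)x}\le\exp\left(-\frac{ky^2}{2(1+2by/3)}\right)=e^{-(1-\eps)^2(1-o(1))t/2}.
\]
Fact \ref{f:sums}(c), applied to $kV/b^2$ and to $K$, yields for large $N$
\[
\pr{V\ge4}\le(e/4)^{4k/b^2}\le e^{-t},\qquad\pr{K\ge ak}\le(ep/a)^{ak}\le e^{-(1-o(1))ak\Lambda}.
\]

Now fix a sample for which $A<(1-\eps)x$, $V<4$ and $K<ak$. A uniform $m$-element subset $J$ avoids all indices with $|Y_i|>b$ with probability
\[
\prod_{j=0}^{m-1}\left(1-\frac K{N-j}\right)\ge\left(1-\frac{ak}{m(k-1)}\right)^m=e^{-a}-o(1).
\]
If $J$ avoids them and $T_J\ge x$, then $\sum_{i\in J}Y_i'\ge A+\eps x$. Lemma \ref{lem:sampling}, with $B=2$ and $u=\eps x$, therefore gives
\[
F_\infty(x)\le1-e^{-a}+\bar\Phi(\eps x/2)+o(1),
\]
where the $o(1)$ term does not depend on the sample. By assumption, this is at most $\beta-\eta$ for a fixed $\eta>0$ and all large $N$.

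If $M=\infty$, then $F_M(x)<\beta$ for such a sample. If $M<\infty$, Fact \ref{f:sums}(b) bounds the conditional probability of $F_M(x)\ge\beta$ by $e^{-2M\eta^2}\le e^{-t}$. Add the four exceptional probabilities. Since $t\to\infty$, the two terms $e^{-t}$ are absorbed into the first term of the claimed bound.\qed

\end{document}
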